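\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand\ov{\overline}
\newcommand\mc{\mathcal}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\sm{\smallsetminus}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Span}{Span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Root polytopes, minimal expansions, and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a subspace spanned by roots of a finite crystallographic root
system $\Phi$. The orthogonal projection of $\Conv(\Phi)$ on $U$ lies in
$r\cdot\Conv(\Phi\cap U)$ for some $r<2$. The proofs of this theorem by
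Hopkins and Postnikov and by Cellini and Marietti both depend on the
classification of root systems. We deduce it in a few lines from the axioms.
The same argument gives the exact dilation factor for each root. We also give
a short proof of Oshima's Lemma.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Phi$ be a finite crystallographic root system spanning a Euclidean space
$\mathbb E$. For a nonzero subspace $U$ spanned by roots, write
$x\mapsto\ov x$ for the orthogonal projection on $U$, and put
\[
\Phi_U=\Phi\cap U,\qquad \mc P_\Phi=\Conv(\Phi),\qquad
\mc P_{\Phi_U}=\Conv(\Phi_U).
\]
Our subject is the following comparison between these two root polytopes:
\begin{equation}\label{eq:hp}
\ov{\mc P_\Phi}\subseteq r\cdot\mc P_{\Phi_U}
\quad\text{for some $r$ with }1\le r<2.
\end{equation}

Hopkins and Postnikov \cite[Lemma~2.10]{HP} discovered \eqref{eq:hp}, checked
it type by type, and asked for a uniform proof. It is also the result to which
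Sections~3--7 of the paper of Cellini and Marietti lead
\cite[Lemma~7.1]{CM}. They describe the faces of reducible root polytopes,
study the roots lying in a translate of $U$, and use a convexity property of
the weights of an irreducible representation. This reduces \eqref{eq:hp} to an
inequality $r_\al<2$ for each simple root $\al$, which they verify from the
tables of root systems. We know of no earlier proof that avoids the
classification.

Section~\ref{sec:notation} contains the notation and one textbook lemma on
pairs of roots.

In Section~\ref{sec:hp}, we prove \eqref{eq:hp} for every $U$ at once, whether
or not $\Phi$ is irreducible. We write the projection of a root $\be$ as a
positive combination of roots of $\Phi_U$, with the sum of the coefficients as
small as possible. Every root that occurs then pairs with $\be^\vee$ to a
positive integer. So the sum of the coefficients is at most
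$(\ov\be,\be^\vee)$, and this is less than $2$ when $\be\notin U$.

The idea of shortening a sum of roots by merging two of its terms is classical
for integer coefficients; see, for example, Dyer and Lehrer
\cite[Section~4]{DL}. Chiriv\`\i\ \cite{Ch} relates the shortest integer sums
to the root polytope. Here we merge terms with real coefficients, and
integrality enters through the pairing with $\be^\vee$.

The last two sections are not needed for \eqref{eq:hp}. They recover the finer
results that accompany it in \cite{CM}. In Section~\ref{sec:affine}, we prove
Oshima's Lemma \cite[Lemma~4.3]{O} by averaging, and we show that the roots in
a translate of a standard parabolic subspace form an interval
\cite[Proposition~4.2]{CM}. In Section~\ref{sec:factors}, we compute the
optimal dilation factor for every root and every $U$. This gives a closed
formula for the numbers $r_\al$.

No proof below uses the classification, representation theory, or any result
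of \cite{CM} or \cite{HP}.

\section{Notational conventions}\label{sec:notation}

The root system $\Phi$ is reduced and may be reducible. Crystallographic means
that $(\ga,\de^\vee)\in\mathbb Z$ for all $\ga,\de\in\Phi$. We keep the
notation of the introduction and add the following symbols.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\qquad}l}
(x,y),\ |x| & \text{the scalar product and the length in $\mathbb E$},\\
\ga^\vee & \text{the coroot $2\ga/|\ga|^2$},\\
s_\ga & \text{the reflection $x\mapsto x-(x,\ga^\vee)\ga$},\\
W_U & \text{the group generated by the $s_\ga$ with $\ga\in\Phi_U$},\\
\Pi,\ \Phi^+ & \text{a simple system of $\Phi$ and its positive roots},\\
\omega_\al,\ \check\omega_\al &
 \text{the fundamental weight and coweight of $\al\in\Pi$}.
\end{array}
\]
The root poset is $\Phi^+$, where $\ga\le\de$ means that $\de-\ga$ is a
nonnegative combination of $\Pi$.

The next lemma is standard \cite[\S9.4]{Hu}.

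\begin{lem}\label{lem:pair}
Let $\ga,\de\in\Phi$, with $\ga\ne\pm\de$ and $(\ga,\de)\ne0$.
\begin{enumerate}
\item We have $2|(\ga,\de)|=\max\{|\ga|^2,|\de|^2\}$.
\item If $(\ga,\de)<0$, then $\ga+\de\in\Phi$. If $(\ga,\de)>0$, then
$\ga-\de\in\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $|\ga|\le|\de|$. The strict Cauchy--Schwarz inequality gives
$|(\ga,\de^\vee)|<2$, so $(\ga,\de^\vee)=\pm1$. This is (1), and (2) follows
because $\ga\mp\de=s_\de(\ga)$.
\end{proof}

\section{On the problem of Hopkins and Postnikov}\label{sec:hp}

In this section, we prove \eqref{eq:hp} with an explicit bound.

\begin{defi}
An \emph{expansion} of $x\in U$ is an expression
$x=\sum_{\ga\in\Phi_U}a_\ga\ga$ with real coefficients $a_\ga\ge0$. Its
\emph{cost} is $\sum a_\ga$, and a root $\ga$ \emph{occurs} in it if
$a_\ga>0$. An expansion of least cost is called \emph{minimal}, and its cost
is denoted by $\|x\|_U$.
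\end{defi}

Expansions exist because $\Phi_U=-\Phi_U$ spans $U$, and minimal ones exist by
compactness. The polytope $r\cdot\mc P_{\Phi_U}$ consists of the points having
an expansion of cost $r$. Adding terms $t\ga+t(-\ga)$ raises the cost by any
desired amount. Hence, for $r\ge0$,
\begin{equation}\label{eq:gauge}
x\in r\cdot\mc P_{\Phi_U}\quad\text{if and only if}\quad\|x\|_U\le r.
\end{equation}

\begin{lem}\label{lem:acute}
If $\ga$ occurs in a minimal expansion of $x$, then $(\ga,x)>0$.
\end{lem}

\begin{proof}
Suppose that a root $\de$ with $(\ga,\de)<0$ also occurs. Then
$\ga+\de\in\Phi_U\cup\{0\}$ by Lemma~\ref{lem:pair}(2). Let
$\ve=\min\{a_\ga,a_\de\}$. Replacing $\ve\ga+\ve\de$ with the single term
$\ve(\ga+\de)$, omitted if it is zero, lowers the cost by at least $\ve$. This
contradicts minimality. So $(\ga,\de)\ge0$ for every $\de$ that occurs, and
$(\ga,x)\ge a_\ga|\ga|^2>0$.
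\end{proof}

\begin{thm}\label{thm:main}
Let $U$ be a nonzero subspace spanned by roots. Every $\be\in\Phi$ satisfies
\begin{equation}\label{eq:bound}
\|\ov\be\|_U\le\frac{2|\ov\be|^2}{|\be|^2}.
\end{equation}
Moreover, $\ov{\mc P_\Phi}\subseteq r\cdot\mc P_{\Phi_U}$ for some $r$ with
$1\le r<2$.
\end{thm}

\begin{proof}
Take a minimal expansion $\ov\be=\sum a_\ga\ga$. If $\ga$ occurs, then
$(\ga,\be)=(\ga,\ov\be)>0$ by Lemma~\ref{lem:acute}, so the integer
$(\ga,\be^\vee)$ is at least $1$. Therefore
\[
\|\ov\be\|_U=\sum a_\ga\le\sum a_\ga(\ga,\be^\vee)
=(\ov\be,\be^\vee)=\frac{2|\ov\be|^2}{|\be|^2}.
\]
If $\be\notin U$, the right-hand side is less than $2$. If $\be\in U$, then
$\ov\be\in\Phi_U$ and $\|\ov\be\|_U\le1$. As $\Phi$ is finite, some
$r\in[1,2)$ bounds all the numbers $\|\ov\be\|_U$. By \eqref{eq:gauge}, the
convex set $r\cdot\mc P_{\Phi_U}$ contains $\ov\Phi$, and hence
$\ov{\mc P_\Phi}$.
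\end{proof}

\begin{rem}
Let $W$ be the Weyl group, $Q$ the root lattice, and $\lambda$ a dominant
weight of an irreducible $\Phi$. Hopkins and Postnikov deduce the following
from \eqref{eq:hp} by a uniform argument \cite[Section~2]{HP}: if
$\mu\in\lambda+Q$ and the slice $(\mu+U)\cap\Conv(W\lambda)$ is nonempty, then
the slice contains a point of $\lambda+Q$. They ask for a uniform proof of this
statement too. Their deduction, together with Theorem~\ref{thm:main}, provides
one.
\end{rem}

\section{Roots in affine subspaces}\label{sec:affine}

In this section, we fix $\be\in\Phi\sm U$ and consider
\[
X=\Phi\cap(\be+U),\qquad \Psi=\Phi\cap(\mathbb Z\be+U).
\]
Here $U$ may be zero. Both sets are stable under $W_U$. When
$U=\Span(\Pi\sm S)$, they are the sets $\Phi_{S,\be}$ and
$\Phi_{S,\mathbb Z\be}$ of \cite{CM}.

\begin{pro}[Oshima's Lemma]\label{pro:oshima}
Any two roots $\mu,\nu\in X$ of equal length are conjugate under $W_U$.
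\end{pro}

\begin{proof}
The barycenter of the orbit $W_U\nu$ lies in $\be+U$. It is fixed by $W_U$, so
it is orthogonal to $U$. Hence it equals $z=\be-\ov\be\neq0$. Since
$(\mu,z)=|z|^2>0$, some $\nu'\in W_U\nu$ has $(\mu,\nu')>0$. If $\nu'\ne\mu$,
then $\de=\mu-\nu'$ belongs to $\Phi_U$ by Lemma~\ref{lem:pair}(2), and
$s_\de(\nu')=\mu$ because $|\nu'|=|\mu|$.
\end{proof}

\begin{pro}\label{pro:interval}
Let $U=\Span(J)$ with $J\subseteq\Pi$, and let $\be\in\Phi^+\sm U$.
\begin{enumerate}
\item The set $X$ is an interval $[\lambda,\mu]$ of the root poset.
\item The set $\Psi$ is a root system with simple systems $J\cup\{\lambda\}$
and $J\cup\{-\mu\}$. The roots of $\Psi$ having coordinate $1$ on the added
simple root form $X$ and $-X$, respectively.
\item We have $|\lambda|=|\mu|\ge|\nu|$ for all $\nu\in X$.
\end{enumerate}
\end{pro}

\begin{proof}
As $\mathbb Z\be+U$ is a group, $\Psi$ is stable under its own reflections. So
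it is a root system of rank $|J|+1$, with positive system $\Psi\cap\Phi^+$. No
element of $J$ is a sum of two positive roots, so the corresponding simple
system is $J\cup\{\lambda\}$, with $\lambda\in k\be+U$ for some integer $k$.
Both $\lambda$ and $\be$ are positive and outside $U$, so $k\ge1$. Since $\be$
is an integer combination of $J\cup\{\lambda\}$, we get $k=1$. Thus $X$
consists of the roots of $\Psi$ with $\lambda$-coordinate $1$. Their other
coordinates are nonnegative, so $\lambda=\min X$.

The longest element $w$ of $W_U$ sends $J$ to $-J$, so it reverses the order on
$X$. Hence $\mu=w(\lambda)$ is the maximum of $X$. A root between $\lambda$ and
$\mu$ lies in $\lambda+U$, which proves (1). Applying the automorphism $-w$ of
$\Psi$ to $J\cup\{\lambda\}$ completes the proof of (2).

It remains to prove the inequality in (3). We may take $\nu$ maximal in its
$W_U$-orbit. Then $(\nu,\al)\ge0$ for all $\al\in J$, since otherwise
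$s_\al(\nu)>\nu$. The same holds for $\mu$. As $\mu-\nu$ is a nonnegative
combination of $J$, we obtain $|\mu|^2-|\nu|^2=(\mu-\nu,\mu+\nu)\ge0$.
\end{proof}

\begin{rem}
Other proofs of Proposition~\ref{pro:oshima} are in \cite{O}, \cite{DL}, and
\cite[Corollary~4.7]{CM}; see also the earlier paper \cite{ABS}. Finding two
roots at an acute angle and subtracting them is the device of the usual proof
that the highest root is unique \cite[\S10.4]{Hu}; compare also Kostant's
treatment of his irreducibility theorem \cite{K}. The first paragraph of the
proof of Proposition~\ref{pro:interval} is the argument of
\cite[Proposition~4.2]{CM} with the affine root system removed. For faces of
$\mc P_\Phi$, a similar argument is in \cite[Section~4]{Ch}.
\end{rem}

\section{Formulas for the dilation factors}\label{sec:factors}

In this section, we compute $\|\ov\be\|_U$ exactly. We use two standard facts
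on an irreducible root system, both proved without the classification in
\cite[\S10.4, Lemmas B and C]{Hu}: the Weyl group orbit of any root spans the
space, and there are at most two root lengths. Roots of the greatest length are
called long.

Let $U$ be nonzero again, and let $\Phi_1,\dots,\Phi_t$ be the irreducible
components of $\Phi_U$. Let $\theta_i$ be a long root of $\Phi_i$, and let
$\be_i$ be the orthogonal projection of $\be$ on $\Span(\Phi_i)$.

\begin{pro}\label{pro:exact}
For every $\be\in\Phi\sm U$,
\[
\|\ov\be\|_U=\sum_{i=1}^t\frac{2|\be_i|^2}{\max\{|\be|^2,|\theta_i|^2\}}.
\]
In particular, \eqref{eq:bound} is an equality for such $\be$ if no root of
$\Phi_U$ is longer than $\be$.
\end{pro}

\begin{proof}
Let $\ga\in\Phi_i$ be shorter than $\theta_i$. The long roots of $\Phi_i$ span
$\Span(\Phi_i)$, so one of them, say $\eta$, has $(\eta,\ga)>0$. By
Lemma~\ref{lem:pair}(1), the integer $c=(\eta,\ga^\vee)$ equals
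$|\eta|^2/|\ga|^2$, so $c\ge2$. Thus
\[
\ga=\tfrac1c\,\eta+\tfrac1c\,(-s_\ga(\eta))
\]
is an expansion of cost at most $1$ in long roots of $\Phi_i$. By substituting
these expansions, we obtain a minimal expansion $\ov\be=\sum a_\ga\ga$ in which
every root that occurs is long in its component.

If $\ga\in\Phi_i$ occurs, then $(\ga,\be)>0$ by Lemma~\ref{lem:acute}, and
$\ga\ne\pm\be$ because $\be\notin U$. So Lemma~\ref{lem:pair}(1) gives
$2(\ga,\be)=\max\{|\be|^2,|\theta_i|^2\}$. Since
$\be_i=\sum_{\ga\in\Phi_i}a_\ga\ga$, we have
\[
2|\be_i|^2=2(\be_i,\be)=\max\{|\be|^2,|\theta_i|^2\}\sum_{\ga\in\Phi_i}a_\ga.
\]
Dividing by the maximum and summing over $i$ gives the formula.
\end{proof}

Now let $\Phi$ be irreducible of rank at least $2$, let $\al\in\Pi$, and let
$U=\Span(\Pi\sm\{\al\})$. Put $r_\al=\|\ov\al\|_U$. This is the number that is
evaluated type by type in \cite[Section~7]{CM}, and
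Proposition~\ref{pro:exact} gives its value in all cases.

\begin{cor}
With this notation, the following hold.
\begin{enumerate}
\item We have $r_\al\le2-1/(\omega_\al,\check\omega_\al)$, with equality if
$\al$ is long.
\item If $\al$ is long, the least $r\ge0$ with
$\ov{\mc P_\Phi}\subseteq r\cdot\mc P_{\Phi_U}$ is $\max\{1,r_\al\}$.
\item For every $\al$, the least $r\ge0$ with
$\ov{\Phi\cap(\al+U)}\subseteq r\cdot\mc P_{\Phi_U}$ is $r_\al$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\be$ be a root with $\al$-coordinate $k\ne0$. Then
$\be-\ov\be=k\check\omega_\al/|\check\omega_\al|^2$. Since
$\omega_\al=\frac12|\al|^2\check\omega_\al$, we get
\[
\frac{2|\ov\be|^2}{|\be|^2}
=2-\frac{k^2|\al|^2}{|\be|^2\,(\omega_\al,\check\omega_\al)}.
\]
Taking $\be=\al$, we obtain (1) from \eqref{eq:bound} and
Proposition~\ref{pro:exact}.

If $\al$ is long, the displayed quantity is largest for $\be=\al$, so
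$\|\ov\be\|_U\le r_\al$ for all $\be\in\Phi\sm U$. This proves (3) for long
$\al$. It also proves (2), since the roots in $U$ impose exactly the condition
$r\ge1$.

If $\al$ is short, then so is every root of $\Phi\cap(\al+U)$, by
Proposition~\ref{pro:interval}(3) with $\lambda=\al$. These roots form one
$W_U$-orbit by Proposition~\ref{pro:oshima}. As $W_U$ commutes with the
projection and preserves $\mc P_{\Phi_U}$, (3) follows.
\end{proof}

\begin{rem}
The numbers $(\omega_\al,\check\omega_\al)$ are the diagonal entries of the
inverse Cartan matrix. In type $\mathrm E_8$ they are
$4,8,14,30,20,12,6,2$, so the $r_\al$ are
\[
\tfrac74,\ \tfrac{15}8,\ \tfrac{27}{14},\ \tfrac{59}{30},\
\tfrac{39}{20},\ \tfrac{23}{12},\ \tfrac{11}6,\ \tfrac32,
\]
in agreement with \cite[Section~7]{CM}. For the middle node of
$\mathrm A_{2m-1}$, we get $r_\al=2-2/m$. So, as observed in \cite{HP}, no
constant smaller than $2$ works in \eqref{eq:hp} for all root systems.
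\end{rem}

\end{document}
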